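\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\go}{\mathfrak{g}}
\newcommand{\pb}{\bar\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\dual}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Spatial analyticity near Minkowski space]{A time-independent radius of spatial analyticity for the Einstein vacuum equations near Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

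\begin{document}

\begin{abstract}
We study the Einstein vacuum equations in wave coordinates, for small asymptotically flat data that are holomorphic in a strip of width $\sigma_0$. We prove that the global solution is holomorphic in a strip of width $(1-C\ep)\sigma_0$ at all times, where $\ep$ is the size of the data. As a consequence, the gravitational radiation field is holomorphic in a strip in retarded time. The proof is based on an approximate conservation law for an analytic energy whose radius depends on both time and space. Most of the radius is spent across the outgoing light cones, where the null structure makes the total cost finite.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Einstein vacuum equations in wave coordinates $(t,x)\in\R\times\R^3$,
\begin{equation}\label{Einstein}
  \Ric(g)=0,\qquad \partial_\mu\bigl(\sqrt{-\det g}\,g^{\mu\nu}\bigr)=0 .
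\end{equation}
The data are a Riemannian metric $\bar g$ and a symmetric tensor $k$ on $\R^3$ which satisfy the vacuum constraint equations. They are to be the first and second fundamental forms of $\{t=0\}$, on which we choose zero shift and the lapse $(\det\bar g)^{-1/6}$. Greek indices run from $0$ to $3$, the indices $i,j$ run from $1$ to $3$, and $m=\operatorname{diag}(-1,1,1,1)$. We write $\partial=(\partial_t,\nabla)$, $\Box=-\partial_t^2+\Delta$ and $\langle y\rangle=1+|y|$. Our unknown is
\[
  h^{\mu\nu}=\go^{\mu\nu}-m^{\mu\nu},\qquad \go^{\mu\nu}=\sqrt{-\det g}\,g^{\mu\nu}.
\]

The stability of Minkowski space was proved by Christodoulou and Klainerman \cite{CK}, and in wave coordinates by Lindblad and Rodnianski \cite{LR}. Simplifications and precise asymptotics can be found in \cite{L,LT,HV}, and recent developments in \cite{LM,LOW,Shen}. Here we ask what happens to the \emph{radius of spatial analyticity} of these solutions, by which we mean the largest $\sigma$ such that $g(t,\cdot)$ extends holomorphically to
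\[
  S_\sigma=\{x+iy\in\C^3\colon |y_1|,|y_2|,|y_3|<\sigma\}.
\]
Can complex singularities of the metric approach the real domain as $t\to\infty$?

By the work of Alinhac and M\'etivier \cite{AM}, see also Kuksin and Nadirashvili \cite{KN}, analyticity persists as long as the solution is smooth. These results give no rate. Quantitative lower bounds go back to Kato and Masuda \cite{KM}. They are known, for example, for the Euler equations \cite{KV}, semilinear wave equations \cite{GT}, the Dirac--Klein--Gordon equations \cite{ST,S}, and general semilinear symmetric hyperbolic systems \cite{CDN}. All of these bounds tend to zero as $t\to\infty$. We are not aware of a published quantitative bound for \eqref{Einstein}. The usual scheme for quasilinear equations leads to a radius of the form
\begin{equation}\label{usual}
  \sigma_0\exp\Bigl(-C\int_0^t\|\partial h(t')\|_{L^\infty}\,dt'\Bigr).
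\end{equation}
Since radiation decays only like $1/t$, the integral diverges. We shall prove that the radius nevertheless stays almost equal to its initial value.

To describe the mass term we use the entire function
\[
  U=\Gamma*|\cdot|^{-1},\qquad \Gamma(z)=(4\pi)^{-3/2}e^{-z\cdot z/4},
\]
which agrees with $1/|x|$ on $\R^3$ up to an error of Gaussian decay at infinity. Fix $0<\gamma\le1/4$. We assume that
\[
  \bar g_{ij}=(1+2MU)\delta_{ij}+\bar g^1_{ij},\qquad |M|\le\ep,
\]
where $\bar g^1$ and $k$ are real on $\R^3$, holomorphic in $S_{\sigma_0}$, and satisfy
\begin{equation}\label{data}
  \sum_{|\beta|\le13}\jx^{1+2\gamma+|\beta|}|\nabla^\beta\bar g^1(z)|
  +\sum_{|\beta|\le12}\jx^{2+2\gamma+|\beta|}|\nabla^\beta k(z)|\le\ep
\end{equation}
for $z=x+iy\in S_{\sigma_0}$. On the real domain, this is a pointwise form of the decay assumed in \cite{LR}.

\begin{theorem}\label{Main}
There are $\ep_0,C>0$, depending only on $\gamma$, with the following property. Let $0<\sigma_0\le1$ and $0<\ep\le\ep_0$, and let $(\bar g,k)$ be vacuum data as above. Then the solution of \eqref{Einstein} exists on $\R^{1+3}$, and for every $t\in\R$ the metric $g(t,\cdot)$ extends holomorphically to $S_{\sigma_\infty}$, where
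\[
  \sigma_\infty=(1-C\ep)\sigma_0 .
\]
Moreover, for $z=x+iy\in S_{\sigma_\infty}$,
\[
  |h(t,z)|\le C\ep(1+|t|+|x|)^{-1/3},\qquad
  |\partial h(t,z)|\le C\ep(1+|t|+|x|)^{-1+\gamma/10}.
\]
\end{theorem}

No bound valid for all times can exceed the initial radius, so the theorem is optimal up to the factor $1-C\ep$. The restriction $\sigma_0\le1$ is a choice of length scale. Since $\ep_0$ does not depend on $\sigma_0$, smallness is really needed only on the real domain.

\begin{corollary}\label{Large}
Suppose that $|M|\le\ep_0/2$, that \eqref{data} holds on $\R^3$ with $\ep=\ep_0/2$, and that it holds in $S_{\sigma_0}$, $\sigma_0\le 1$, with $\ep$ replaced by an arbitrary $K_0\ge1$. Then the radius of spatial analyticity is at least $c\sigma_0/K_0$ for all $t\in\R$, where $c>0$ depends only on $\gamma$.
\end{corollary}

A time-independent radius also passes to null infinity. For $\omega\in\mathbb S^2$, let $\Pi=\Pi(\omega)$ be the map that takes a symmetric tensor to the orthogonal projection of its spatial part onto $\omega^\perp\otimes\omega^\perp$.

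\begin{corollary}\label{News}
In the setting of Theorem \ref{Main}, for each $\omega\in\mathbb S^2$ the limit
\[
  \mathcal N(u,\omega)=\lim_{t\to\infty}t\,\Pi(\omega)\,\partial_th\bigl(t,(t-2M\log t-u)\omega\bigr)
\]
exists locally uniformly in the strip $|\im u|<\sigma_\infty$. It is holomorphic there and bounded by $C\ep$.
\end{corollary}

For real retarded time $u$, such limits were obtained by Lindblad \cite{L}. The trace-free part of $\mathcal N$ is, up to normalization, the Bondi news. Thus, for our data, if the news in one direction vanishes on an interval of retarded times, then it vanishes in that direction at all retarded times.

\begin{remark}
Data satisfying our assumptions are given by the conformal method. Take $k=0$ and $\bar g=\phi^4g'$, where $g'=\delta+\ep' e^{-x\cdot x}p$ with a constant symmetric matrix $p$, and $\phi=1+|\cdot|^{-1}*\varrho$. The constraint $8\Delta_{g'}\phi=R(g')\phi$ becomes $\varrho=\varrho_0+T\varrho$. In the space of holomorphic functions on $S_2$ with norm $\sup_y\|(1+|x|^2)^{15}\varrho(x+iy)\|_{H^{30}_x}$, both $\varrho_0$ and the linear operator $T$ have size $O(\ep')$. This is because the coefficients have Gaussian decay and convolution commutes with translations. The solution satisfies \eqref{data} with $\ep=O(\ep')$ and $M=2\int\varrho$. If $p$ is not a multiple of the identity, then the linearized Cotton tensor does not vanish, so $\bar g$ is not flat for small $\ep'\ne0$.
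\end{remark}

Let us explain the method. We sum the energies of all the Taylor coefficients $\nabla^\alpha h/\alpha!$ with weights $\sigma^{2|\alpha|}$. The defect in the resulting conservation law is a commutator, which inherits the null structure of the equations. The technique of estimating such a defect by null form estimates, and paying for it by reducing $\sigma$, was used for the Dirac--Klein--Gordon equations by Selberg and Tesfahun \cite{ST} and Selberg \cite{S}. For \eqref{Einstein} the commutator loses a derivative, and its main part has the form
\[
  \sum_\alpha|\alpha|\,\sigma^{2|\alpha|}\,|\partial h|\,|\pb u_\alpha|\,|\partial u_\alpha|,
\]
where $\pb$ denotes derivatives tangent to the outgoing cones. A radius that depends only on $t$ cannot distinguish $\pb$ from $\partial$, and this leads to \eqref{usual}. Alinhac's ghost weight \cite{A} does control $\pb u_\alpha$, but without the factor $|\alpha|$. Our new step is to put a ghost weight \emph{inside the radius}, so that $\sigma$ decreases across a family of slightly spacelike cones. This produces a flux of $\pb u_\alpha$ that carries the factor $|\alpha|$, and the total decrease of $\log\sigma$ is only $O(\ep)$.

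Global existence is of course not new. However, all the estimates are needed in analytic norms, so we prove them from the beginning. Apart from the step just described, we follow the strategy of Lindblad and Rodnianski \cite{LR}, including their energy weight, their subtraction of the mass term and their use of Hardy inequalities. We commute with Lie derivatives as in \cite{L,LT}.

Section \ref{Reform} records the structure of the equations. In Section \ref{MainProof} we state the a priori estimate and derive Theorem \ref{Main} from it. Section \ref{Spaces} develops the calculus of our norms. Sections \ref{Decay} and \ref{Multi} contain the pointwise and the multilinear estimates, and Section \ref{Approx} contains the approximate conservation law.

\section{Reformulation of the equations}\label{Reform}

By time reflection we may assume $t\ge0$. Set
\[
  r=|x|,\quad\omega=x/r,\quad q=r-t,\quad s=1+t+r,\quad \ell=dq=(-1,\omega),\quad\pb_\lambda=\partial_\lambda+\ell_\lambda\partial_t .
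\]
Thus $\pb_0=0$. For a symmetric contravariant tensor $A$ we write $(A\ell)^\nu=A^{\mu\nu}\ell_\mu$, $A^{\ell\ell}=A^{\mu\nu}\ell_\mu\ell_\nu$ and $(\dv A)^\nu=\partial_\mu A^{\mu\nu}$. The notation $|\cdot|$ refers to the Euclidean norm of the Cartesian components.

\subsection{Null structure}
In the Landau--Lifshitz form (see \cite[\S96]{LL} and \cite[Section 2]{B}), the system \eqref{Einstein} reads
\begin{equation}\label{reduced}
  \dv h=0,\qquad \go^{\lambda\kappa}\partial_\lambda\partial_\kappa h^{\mu\nu}=F^{\mu\nu}.
\end{equation}
Here, with $\go_{\mu\nu}$ the inverse of $\go^{\mu\nu}$ and all indices running from $0$ to $3$,
\begin{align*}
  F^{\mu\nu}={}&\partial_\lambda h^{\mu\kappa}\partial_\kappa h^{\nu\lambda}
  +\tfrac12\go^{\mu\nu}\go_{\lambda\kappa}\partial_ah^{\lambda b}\partial_bh^{\kappa a}
  +\go_{\lambda\kappa}\go^{ab}\partial_ah^{\mu\lambda}\partial_bh^{\nu\kappa}\\
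  &-\go^{\mu\lambda}\go_{\kappa b}\partial_ah^{\nu b}\partial_\lambda h^{\kappa a}
  -\go^{\nu\lambda}\go_{\kappa b}\partial_ah^{\mu b}\partial_\lambda h^{\kappa a}\\
  &+\tfrac18(2\go^{\mu\lambda}\go^{\nu\kappa}-\go^{\mu\nu}\go^{\lambda\kappa})
  (2\go_{ac}\go_{bd}-\go_{ab}\go_{cd})\partial_\lambda h^{ab}\partial_\kappa h^{cd}.
\end{align*}
We write $F=Q(\partial h,\partial h)+G$, where the bilinear form $Q$ is obtained by replacing $\go$ with $m$. Then $G$ is quadratic in $\partial h$, with coefficients that are analytic in $h$ and vanish at $h=0$.

\begin{lemma}\label{NullLemma}
Let $u,u',A$ be symmetric tensors and let $\phi$ be a scalar function. Then
\begin{gather}
  |(\partial u)\ell|\lesssim|\pb u|+|\dv u|,\label{gauge}\\
  |A^{\lambda\kappa}\partial_\lambda\phi\,\partial_\kappa\phi|\lesssim|A^{\ell\ell}||\partial\phi|^2+|A||\pb\phi||\partial\phi|,\label{null1}\\
  |A^{\lambda\kappa}\partial_\lambda\partial_\kappa\phi-A^{\ell\ell}\partial_t^2\phi|\lesssim|A||\pb\partial\phi|,\label{null2}\\
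  |A^{\lambda\kappa}\partial_\lambda\partial_\kappa\phi|\lesssim|A^{\ell\ell}||\nabla^2\phi|+|A|\bigl(|\pb\nabla\phi|+|\Box\phi|\bigr).\label{null3}
\end{gather}
If $\dv u=\dv u'=0$, then with $P(A,B)=\frac12A^{ij}B^{ij}-\frac14A^{ii}B^{jj}$ and $\ell^\mu=m^{\mu\nu}\ell_\nu$,
\begin{equation}\label{null4}
  \bigl|Q^{\mu\nu}(\partial u,\partial u')-\ell^\mu\ell^\nu P(\Pi\partial_tu,\Pi\partial_tu')\bigr|
  \lesssim|\pb u||\partial u'|+|\partial u||\pb u'| .
\end{equation}
Note also that $\Pi$ annihilates the tensor $\ell^\mu\ell^\nu$.
\end{lemma}

\begin{proof}
Substituting $\partial_\lambda=\pb_\lambda-\ell_\lambda\partial_t$ gives \eqref{null1} and \eqref{null2}. It also gives $\ell_\mu\partial_tu^{\mu\nu}=\pb_\mu u^{\mu\nu}-(\dv u)^\nu$, and hence \eqref{gauge}.

For \eqref{null3}, rotate so that $\omega=(0,0,1)$ at the given point, and use the coordinates $\xi_1,\xi_2,\xi_3$ and $\zeta=\xi_3+\xi_0$ for covectors. The form $A^{\lambda\kappa}\xi_\lambda\xi_\kappa-A^{\ell\ell}\xi_3^2$ vanishes at $\xi=\ell$, so it contains no $\xi_3^2$ term. Each remaining monomial, except $\zeta^2$, is the symbol of some $\pb_i\partial_j$. Finally, $\zeta^2=\xi_1^2+\xi_2^2+2\zeta\xi_3-m(\xi,\xi)$.

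For \eqref{null4}, put $A=\partial_tu$ and $B=\partial_tu'$. Up to the stated error, we may replace $\partial u$ by $-\ell\otimes A$ and $\partial u'$ by $-\ell\otimes B$. By \eqref{gauge} we may also discard every term that contains $A\ell$ or $B\ell$. Since $m(\ell,\ell)=0$, only the last line of $F$ contributes, and it gives
\[
  \tfrac14\ell^\mu\ell^\nu(2m_{ac}m_{bd}-m_{ab}m_{cd})A^{ab}B^{cd}.
\]
Now $m$ is the sum of the Euclidean metric of $\omega^\perp$ and $-\frac12(\ell\otimes\underline\ell+\underline\ell\otimes\ell)$, where $\underline\ell=(-1,-\omega)$. The second part again produces only terms that contain $A\ell$ or $B\ell$.
\end{proof}

\subsection{Vector fields}
Let $Z$ range over the translations, the rotations, the boosts and the scaling field $S=t\partial_t+x\cdot\nabla$. On tensors, let $\Lie_Z$ be the Lie derivative if $Z\ne S$, and let $\Lie_S$ be $S$ applied to each component. In either case $\Lie_Zu-Zu$ is a constant linear function of $u$. For a word $I=(Z_1,\dots,Z_j)$ of length $|I|=j$, set $u_I=\Lie_{Z_1}\cdots\Lie_{Z_j}u$. We use the standard inequality (see \cite{K,LR})
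\begin{equation}\label{Zineq}
  s|\pb\phi|+\jq|\partial\phi|\lesssim\sum_Z|Z\phi| .
\end{equation}

Let $c_S=2$ and $c_Z=0$ otherwise. The linear and quadratic parts of \eqref{reduced} are Poincar\'e covariant, and each term contains two derivatives. Applying the operators $\Lie_Z+c_Z$ therefore gives
\begin{equation}\label{commuted}
  \dv h_I=0,\qquad
  \Box h_I+\sum_{J\sqcup K=I}h_J^{\lambda\kappa}\partial_\lambda\partial_\kappa h_K=\sum_{J\sqcup K=I}Q(\partial h_J,\partial h_K)+G_I .
\end{equation}
The sums run over the splittings of $I$ into two complementary subwords. Each component of $G_I$ is a finite sum of products of components of the form
\begin{equation}\label{cubic}
  \varphi(h)\,h_{J_1}\cdots h_{J_p}\,\partial h_{K_1}\partial h_{K_2},\qquad p\ge1,
\end{equation}
where $\varphi$ is analytic near $0$ and the total length of the words is at most $|I|$.

\subsection{The mass term and the initial data}
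Fix a smooth $\chi$ which is $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$, and set
\[
  \Phi_0=\frac1r\chi\Bigl(\frac r{1+t}\Bigr),\qquad\Phi=\Gamma*_x\Phi_0,\qquad
  h^0=-4M\Phi\,\partial_t\otimes\partial_t,\qquad v=h-h^0 .
\]
Let $\vartheta=1$ for $q<0$ and $\vartheta=s^{-5}$ for $q\ge0$.

\begin{lemma}\label{MassLemma}
For every $I$ and $j\ge0$, at the points $(t,x+\zeta)$ with $\zeta\in\C^3$ and $|\zeta_i|\le2$,
\begin{equation}\label{mass}
  |\partial^jh^0_I|\lesssim\ep s^{-1-j},\qquad s^2|\dv h^0_I|+s^3|\Box h^0_I|\lesssim\ep\vartheta .
\end{equation}
Moreover, $\Phi(t,x)=1/r+O(s^{-2})$ when $r\ge(1+t)/2$.
\end{lemma}

\begin{proof}
We have $|\partial^j\Phi_0|\lesssim s^{-1-j}$ and $|\Gamma(y+\zeta)|\lesssim e^{-|y|^2/8}$. It follows that $|\partial^j\Phi|\lesssim s^{-1-j}$ at the stated points, and that $|\Phi-\Phi_0|\lesssim s^{-2}$ at real points. The functions $\partial_t\Phi_0$ and $\Box\Phi_0$ vanish for $r\ge(1+t)/2$. If $q\ge0$, the distance from $x$ to their supports is at least $s/4-1$, so all derivatives of $\partial_t\Phi$ and $\Box\Phi$ decay rapidly in $s$. Since the $Z$ have affine coefficients, \eqref{mass} follows.
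\end{proof}

Let $d=\det\bar g$. Our choice of lapse and shift, together with $\dv h=0$, gives at $t=0$
\begin{gather*}
  h^{00}=1-d^{2/3},\qquad h^{0j}=0,\qquad h^{ij}=d^{1/3}\bar g^{ij}-\delta^{ij},\\
  \partial_th^{00}=0,\qquad\partial_th^{0j}=-\partial_ih^{ij},\qquad
  \partial_th^{ij}=2d^{1/6}(k^{ij}-\bar g^{ij}\tr k).
\end{gather*}
The only term of order $1/r$ is the term $-4MU$ in $h^{00}$, and $\Phi(0,\cdot)-U$ decays rapidly in $S_2$, with all its derivatives. Hence, for space-time multi-indices $\beta$,
\begin{equation}\label{vdata}
  |\partial^\beta v(0,z)|\lesssim\ep\jx^{-1-2\gamma-|\beta|},\qquad|\beta|\le13,\quad z=x+iy\in S_{\sigma_0}.
\end{equation}
Indeed, this follows from \eqref{data} when there is at most one time derivative. The other cases follow by induction, on solving \eqref{reduced} for $\partial_t^2v$.

We take from the standard local theory the following facts (see \cite{FB}, \cite[Chapter VI]{H} and \cite[Section 2]{LR}). There is a unique smooth solution of \eqref{Einstein} on a maximal interval $[0,T^*)$. If $h$ stays small and $\partial h,\partial^2h$ stay bounded, then $T^*=\infty$. Finite weighted Sobolev norms remain finite on compact time intervals. By \eqref{vdata} and Cauchy's inequalities, this implies that
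\begin{equation}\label{qual}
  \jx^{\gamma+1/2}\partial\nabla^\alpha v_I,\quad\jx^{\gamma-1/2}\nabla^\alpha v_I\ \in\ C([0,T^*);L^2)
  \qquad(|I|\le12,\ \alpha\in\N_0^3).
\end{equation}
In particular each $\nabla^\alpha v_I$ tends to zero as $r\to\infty$. We use \eqref{qual} only qualitatively, to justify integrations by parts and continuity in $t$.

\section{Proof of the main theorem}\label{MainProof}

Set $\delta=\gamma/10$. Given $0<\eta\le1$, define the radius function
\begin{equation}\label{radius}
  \sigma(t,x)=\sigma_0e^{-\eta\rho},\qquad
  \rho=\int_0^t(1+t')^{-1-\delta}\,dt'+\int_{q_*}^\infty\langle y\rangle^{-1-\delta}\,dy,
\end{equation}
where $q_*=q-\log(1+t)$. The logarithm makes the level sets of $q_*$ slightly spacelike, and it will dominate the bending of the light cones by the mass. We have $0\le\rho\le3/\delta$ and
\begin{equation}\label{drho}
  d\rho=\Bigl(a+\frac b{1+t}\Bigr)dt-b\,\ell,\qquad a=(1+t)^{-1-\delta},\quad b=\langle q_*\rangle^{-1-\delta}.
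\end{equation}
Since $\jq$ and $\langle q_*\rangle$ are comparable up to a factor $\log(2+t)$,
\begin{equation}\label{bfacts}
  \jq b\lesssim\log(2+t),\qquad b^{-1}\lesssim\jq s^{2\delta}.
\end{equation}

Fix an integer $n\ge1$. To a smooth function or tensor $u$ we associate the finite sequence of its Taylor coefficients,
\[
  \wt u=(u_\alpha)_{|\alpha|\le n},\qquad u_\alpha=\nabla^\alpha u/\alpha! .
\]
For a sequence $A=(A_\alpha)_{|\alpha|\le n}$ attached to the point $(t,x)$, and $p=1,2$, set
\[
  |A|_p=\Bigl(\sum_{|\alpha|\le n}\sigma(t,x)^{p|\alpha|}|A_\alpha|^p\Bigr)^{1/p}.
\]
\emph{Operators act on sequences term by term.} For example, $\pb\wt u=(\pb u_\alpha)$, $\Pi\wt u=(\Pi u_\alpha)$ and $\wt u^{\ell\ell}=(u_\alpha^{\mu\nu}\ell_\mu\ell_\nu)$. Thus the frame is never differentiated by $\nabla^\alpha$. We also write
\[
  |u|_{p,j}=\sum_{|I|\le j}|\wt u_I|_p,\qquad|\partial u|_{p,j}=\sum_{|I|\le j}|\partial\wt u_I|_p .
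\]

Our energy is
\[
  E(t)=\sum_{|I|\le12}\tau^{2|I|}\int_{\R^3}w\,|\partial\wt v_I|_2^2\,dx,
\]
where
\[
  \tau=(1+t)^{-\delta/48},\qquad
  w=\begin{cases}1+\jq^{1+2\gamma},&q\ge0,\\1+\jq^{-\delta},&q\le0.\end{cases}
\]
Note that $\jq^{-1-\delta}w\lesssim w'(q)\lesssim\jq^{-1}w$.

From now on, implicit constants depend only on $\gamma$. In particular they are independent of $n$, $\sigma_0$, $\eta$, $T$ and the constants $C_0,C_1$ below.

Since $\sigma\le\sigma_0$, Parseval's identity on polydiscs and \eqref{vdata} give $|\partial\wt v_I(0,x)|_2\lesssim\ep\jx^{-2-2\gamma}$ for $|I|\le12$. Hence
\begin{equation}\label{E0}
  E(0)\lesssim\ep^2 .
\end{equation}

\begin{theorem}\label{Apriori}
There are $C_0,C_1\ge1$ and $\ep_0>0$, depending only on $\gamma$, such that the following holds for $\ep\le\ep_0$, with $\ep_1=C_0\ep$ and $\eta=C_1\ep_1$. Let $T<T^*$ and assume that
\begin{equation}\label{boot}
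  E(t)\le\ep_1^2(1+t)^\delta\qquad(0\le t\le T).
\end{equation}
Then on $[0,T]$ we have
\begin{equation}\label{weak}
  |h|_{1,8}\lesssim\ep_1s^{-1+\delta}\jq^{1/2},\qquad|\partial h|_{1,8}\lesssim\ep_1s^{-1+\delta}\jq^{-1/2},
\end{equation}
and \eqref{boot} holds with $\ep_1$ replaced by $\ep_1/2$.
\end{theorem}

The proof occupies Sections \ref{Spaces}--\ref{Approx}. The constant $C_0$ will be so large that \eqref{E0} gives $E(0)\le\ep_1^2/4$.

\subsection{Proof of Theorem \ref{Main}}
For each $n$ the function $E$ is continuous, by \eqref{qual}. Theorem \ref{Apriori} therefore shows that \eqref{boot} and \eqref{weak} hold on $[0,T^*)$, and then $T^*=\infty$. Letting $n\to\infty$ in \eqref{weak}, we obtain
\[
  \sum_{\alpha\in\N_0^3}\sigma^{|\alpha|}|h_\alpha|\lesssim\ep s^{-1/2+\delta},\qquad
  \sum_{\alpha\in\N_0^3}\sigma^{|\alpha|}|\partial h_\alpha|\lesssim\ep s^{-1+\delta}
\]
at every $(t,x)$. Moreover,
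\[
  \sigma(t,x)\ge\sigma_0e^{-3\eta/\delta}\ge(1-C\ep)\sigma_0=\sigma_\infty .
\]
So $h(t,\cdot)$ and $\partial h(t,\cdot)$ are real analytic, and their Taylor series at each real point converge in the polydisc of radius $\sigma_\infty$. These polydiscs cover $S_{\sigma_\infty}$, and the extensions agree on overlaps and obey the stated bounds. Since $h$ is small and $g^{\mu\nu}=(-\det(\go^{\lambda\kappa}))^{-1/2}\go^{\mu\nu}$, the metric extends as well. \qed

\subsection{Proof of Corollary \ref{Large}}
Let $\sigma_1\le\sigma_0/2$. By Cauchy's inequalities, the left side of \eqref{data} is at most $\ep_0/2+CK_0\sigma_1/\sigma_0$ in $S_{\sigma_1}$. Take $\sigma_1$ to be a small multiple of $\sigma_0/K_0$ and apply Theorem \ref{Main} in $S_{\sigma_1}$. \qed

\medskip
Corollary \ref{News} is proved at the end of Section \ref{Decay}.

\section{Function spaces}\label{Spaces}

Let $(A*B)_\alpha=\sum_{\beta\le\alpha}A_\beta B_{\alpha-\beta}$ and $(\Lambda A)_\alpha=|\alpha|A_\alpha$. By Leibniz' rule, the sequence of a product is the convolution of the sequences. Young's inequality gives
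\begin{equation}\label{Young}
  |A*B|_p\le|A|_1|B|_p .
\end{equation}
If $\varphi$ is analytic near $0$ and $|\wt h|_1$ is small, a power series expansion then shows that $|\wt{\varphi(h)}|_1\lesssim1$, and that $|\wt{\varphi(h)}|_1\lesssim|\wt h|_1$ if $\varphi(0)=0$.

Each $h_{I,\alpha}$ is divergence free, so Lemma \ref{NullLemma} applies to each term of a convolution. We use it in this way, together with \eqref{Young}, without further comment. By Cauchy's inequalities, \eqref{mass} also holds for the corresponding sequences in both norms $|\cdot|_p$.

\begin{lemma}\label{Calculus}
Let $p=1,2$, and let $W=W(\omega)$ be a linear map acting on the components of $u$. Then
\begin{gather}
  |\Lambda W\wt u|_p\lesssim\sigma|W\nabla\wt u|_p,\qquad
  \bigl|\partial_r|W\wt u|_p\bigr|\lesssim|W\nabla\wt u|_p,\label{calc1}\\
  |\wt u|_1\lesssim\sum_{|\beta|\le2}|\nabla^\beta\wt u|_2 .\label{calc2}
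\end{gather}
If $Z^J$ is a product of at most two vector fields, then
\begin{equation}\label{calc3}
  |Z^J\wt u_I|_p\lesssim|u|_{p,|I|+|J|},\qquad|Z^J\partial\wt u_I|_p\lesssim|\partial u|_{p,|I|+|J|}.
\end{equation}
In particular,
\begin{equation}\label{calc4}
  s|\pb\wt u_I|_p\lesssim|u|_{p,|I|+1},\qquad
  s|\pb\partial\wt u_I|_p+\jq|\partial^2\wt u_I|_p\lesssim|\partial u|_{p,|I|+1}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\alpha_ju_\alpha=(\partial_ju)_{\alpha-e_j}$ gives the first bound in \eqref{calc1}. The second bound follows from the first, because $\partial_rW=0$ and $\partial_r\sigma=\eta b\sigma$ with $\eta b\le1$. Since $\sum_\alpha(1+|\alpha|)^{-4}<\infty$, we have $|\wt u|_1\lesssim|(1+\Lambda)^2\wt u|_2$, and two applications of the same identity give \eqref{calc2}.

As the coefficients of $Z=Z^\lambda\partial_\lambda$ are affine,
\[
  Zu_\alpha=(Zu)_\alpha-\sum_{j\colon\alpha_j\ge1}(\partial_jZ^\lambda)(\partial_\lambda u)_{\alpha-e_j}.
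\]
The shift of the index costs a factor $\sigma\le1$, and the translations are among the $Z$. This proves \eqref{calc3}, in view of the fact that $[Z,\partial]$ is a combination of translations. Finally, \eqref{calc4} follows from \eqref{Zineq} and \eqref{calc3}.
\end{proof}

The next lemma is a version of the Klainerman--Sobolev inequality \cite{K}. Some care is needed, since $\sigma^{|\alpha|}$ is not locally comparable to a constant uniformly in $\alpha$.

\begin{lemma}\label{KS}
We have
\[
  |\partial u|_{1,8}\lesssim\log^2(2+t)\,s^{-1}\jq^{-1/2}w^{-1/2}\,\bigl\|w^{1/2}|\partial u|_{2,12}\bigr\|_{L^2(\R^3)} .
\]
\end{lemma}

\begin{proof}
Let $\phi_j=|\partial u|_{2,j}$. By \eqref{calc2}, it suffices to bound $\phi_{10}$. The function $\sigma$ is radial, and $\jq|\nabla\sigma|\lesssim\sigma\log(2+t)$ by \eqref{bfacts}. Lemma \ref{Calculus} therefore gives, almost everywhere,
\[
  \jq|\nabla\phi_j|+|x\times\nabla\phi_j|\lesssim\log(2+t)\,\phi_{j+1}.
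\]
Fix $(t,x)$. If $\jq\ge s/4$, let $\Omega$ be the ball of radius $\jq/2$ about $x$, and rescale it to the unit ball. Otherwise $r>3s/8$. In that case let $\Omega$ be the shell $\{x'\colon||x'|-r|\le\jq/2\}$, and parametrize it by $((|x'|-r)/\jq,\,x'/|x'|)\in[-\frac12,\frac12]\times\mathbb S^2$.

In both cases $w$ and $\jq$ are comparable to constants on $\Omega$, and the Jacobian is comparable to $s^2\jq$. The gradient of $\phi_j$ in the new variables is $O(\log(2+t)\phi_{j+1})$. The embeddings $W^{1,6}\subset L^\infty$ and $H^1\subset L^6$, applied in these variables, give
\[
  \|\phi_{10}\|_{L^\infty}\lesssim\log(2+t)\|\phi_{11}\|_{L^6}\lesssim\log^2(2+t)\|\phi_{12}\|_{L^2}.
\]
Changing variables back completes the proof.
\end{proof}

We also need a Hardy inequality of the type used in \cite{LR}.

\begin{lemma}\label{Hardy}
Let $0\le\theta\le2$ and $c_\pm>0$. Set $\varpi=\jq^{c_+}$ for $q\ge0$ and $\varpi=\jq^{-c_-}$ for $q\le0$. If $\phi$ is locally Lipschitz and the left side below is finite, then
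\[
  \int s^{-\theta}\jq^{-1}\varpi\,\phi^2\,dx\le C(c_\pm)\int s^{-\theta}\jq\,\varpi\,|\partial_r\phi|^2\,dx .
\]
\end{lemma}

\begin{proof}
Since $r^2s^{-\theta}$ is increasing in $r$, we have $\partial_r(r^2s^{-\theta}\varpi)\ge\min(c_\pm)\,r^2s^{-\theta}\jq^{-1}\varpi$. Multiply by $\phi^2$, integrate by parts over $r\le R$, and use Cauchy--Schwarz. The boundary term tends to zero along a sequence $R\to\infty$, because the left side is finite.
\end{proof}

\section{Decay estimates}\label{Decay}

From here on we assume \eqref{boot}, with $\ep\le\ep_1$ and $\ep_1$ sufficiently small.

\begin{proposition}\label{WeakProp}
The estimates \eqref{weak} hold. Moreover, for $|I|\le7$,
\begin{align}
  |\pb\wt h_I|_1+|(\partial\wt h_I)^{\ell\ell}|_1&\lesssim\ep_1s^{-2+\delta}\jq^{1/2},\label{good}\\
  |\wt v_I^{\ell\ell}|_1&\lesssim\ep_1\bigl(s^{-1-\gamma+\delta}+s^{-2+\delta}\jq^{3/2}\bigr),\label{vll}\\
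  |\wt h_I^{\ell\ell}|_1&\lesssim\ep_1\bigl(s^{-1}+s^{-2+\delta}\jq^{3/2}\bigr).\label{hll}
\end{align}
\end{proposition}

\begin{proof}
Since $\tau^{-12}=(1+t)^{\delta/4}$ and $\log^2(2+t)\lesssim(1+t)^{\delta/4}$, Lemma \ref{KS} and \eqref{boot} give
\[
  |\partial v|_{1,8}\lesssim\ep_1(1+t)^\delta s^{-1}\jq^{-1/2}w^{-1/2}.
\]
Integrating from $r=\infty$ and using \eqref{calc1}, we get
\begin{equation}\label{vbound}
  |v|_{1,8}\lesssim\ep_1(1+t)^\delta s^{-1}\times\begin{cases}\jq^{-\gamma},&q\ge0,\\\jq^{1/2},&q\le0.\end{cases}
\end{equation}
Adding \eqref{mass} gives \eqref{weak}. Then \eqref{good} follows from \eqref{calc4} and \eqref{gauge}.

Next, $\dv v_I=-\dv h_I^0$. So \eqref{calc1}, \eqref{gauge} and \eqref{mass} give
\begin{equation}\label{drll}
  \bigl|\partial_r|\wt v_I^{\ell\ell}|_p\bigr|\lesssim|\pb\wt v_I|_p+\ep s^{-2}\vartheta\qquad(|I|\le12,\ p=1,2).
\end{equation}
For $|I|\le7$ we have $|\pb\wt v_I|_1\lesssim s^{-1}|v|_{1,8}$. Insert \eqref{vbound} and integrate \eqref{drll} from $r=\infty$. For $q\ge0$ we use $\int_r^\infty s^{-2}\jq^{-\gamma}\,dr\lesssim s^{-1-\gamma}$, and for $q\le 0$ we use $s\sim1+t$. This proves \eqref{vll}, and \eqref{hll} follows from \eqref{mass}.
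\end{proof}

The components which enter the form $P$ in \eqref{null4} decay at the linear rate.

\begin{proposition}\label{SharpProp}
We have
\begin{equation}\label{sharp}
  \sum_{|I|\le6}\tau^{|I|}|\Pi\partial_t\wt h_I|_1\lesssim\ep_1s^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal W=\{t>4,\ |q|<t^{1/4}\}$. Outside $\mathcal W$ we have $\jq\gtrsim s^{1/4}$, so \eqref{sharp} follows there from \eqref{weak}. In $\mathcal W$ we have $r\ge(1+t)/2$ and $r\sim t\sim s$.

Let $L=\partial_t+\partial_r$. Any function $\phi$ satisfies
\[
  2L(r\partial_t\phi)+r\Box\phi=rL^2\phi+2L\phi+r^{-1}\Delta_{\mathbb S^2}\phi .
\]
Since $(t+r)L=S+\omega^i(t\partial_i+x^i\partial_t)$, the right side is $O(s^{-1}\sum_{|J|\le2}|Z^J\phi|)$ in $\mathcal W$. Apply this to the Cartesian components of $h_{I,\alpha}$, $|I|\le6$, and then apply $\Pi$, which commutes with $\partial_t$ and $\partial_r$. Set $\Psi_I=r\Pi\partial_t\wt h_I$. By \eqref{commuted}, \eqref{null2} and \eqref{null4},
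\begin{equation}\label{tr1}
  2L\Psi_I=\sum_{J\sqcup K=I}\wt h_J^{\ell\ell}*\partial_t\Psi_K+\mathcal R_I,
\end{equation}
where, by \eqref{calc3},
\[
  |\mathcal R_I|_1\lesssim s^{-1}|h|_{1,8}+s\sum_{|J|,|K|\le6}\bigl(|\wt h_J|_1|\pb\partial\wt h_K|_1+|\pb\wt h_J|_1|\partial\wt h_K|_1\bigr)+s|\wt G_I|_1 .
\]
By Proposition \ref{WeakProp}, \eqref{calc4} and \eqref{cubic}, this is at most a constant times
\[
  \ep_1\bigl(s^{-2+\delta}\jq^{1/2}+s^{-2+3\delta}\bigr)\lesssim\ep_1t^{-3/2}.
\]

Consider first the term $J=\emptyset$ in \eqref{tr1}. By Lemma \ref{MassLemma}, \eqref{calc1} and \eqref{vll}, the sequence $\wt h^{\ell\ell}$ differs in $\mathcal W$ from the sequence of the constant $-4M/t$ by $O(\ep_1t^{-1-\gamma+\delta})$ in the norm $|\cdot|_1$. Also $|\partial_t\Psi_I|_1\lesssim\ep_1t^\delta$ and $|L\Psi_I|_1\lesssim\ep_1t^{-1+\delta}$, by \eqref{weak} and \eqref{calc4}. Define
\[
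  X=\partial_t+\Bigl(1-\frac{2M}t\Bigr)\partial_r=L+\frac{2M}t\partial_t-\frac{2M}tL .
\]
For the terms with $J\ne\emptyset$, we have $|\wt h_J^{\ell\ell}|_1\lesssim\ep_1/t$ by \eqref{hll}. Moreover $\partial_t\Psi_K=\Psi_{K'}$, where $K'=(\partial_t,K)$ satisfies $1\le|K'|\le|I|$. We conclude that
\begin{equation}\label{tr2}
  |X\Psi_I|_1\lesssim\frac{\ep_1}t\sum_{1\le|K'|\le|I|}|\Psi_{K'}|_1+\ep_1t^{-1-\gamma+2\delta}\qquad\text{in }\mathcal W.
\end{equation}

Now $Xq_*=-2M/t-1/(1+t)\le0$, so $\sigma$ is nonincreasing along the integral curves of $X$. Hence $\Theta=\sum_{|I|\le6}\tau^{|I|}|\Psi_I|_1$ satisfies, along these curves,
\[
  X\Theta\le\Bigl(\frac{C\ep_1}t-\frac\delta{48(1+t)}\Bigr)\sum_{1\le|I|\le6}\tau^{|I|}|\Psi_I|_1+C\ep_1t^{-1-\gamma+2\delta}.
\]
The first term is nonpositive for small $\ep_1$, and the second is integrable since $\gamma>2\delta$. Followed backwards, each curve reaches $\partial\mathcal W$, where $\Theta\lesssim\ep_1$. Thus $\Theta\lesssim\ep_1$ in $\mathcal W$.
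\end{proof}

\begin{proof}[Proof of Corollary \ref{News}]
Once Theorem \ref{Apriori} is established, the estimates of this section hold for all $t$ and $n$. For real $u$, the curve $t\mapsto(t,(t-2M\log t-u)\omega)$ is an integral curve of $X$, and it lies in $\mathcal W$ for large $t$. By \eqref{tr2} with $I=\emptyset$, the function $r\Pi\partial_th$ converges along it. Since $r/t\to1$, the limit $\mathcal N(u,\omega)$ exists for real $u$.

For complex $u$ with $|\im u|<\sigma_\infty$, expand $\partial_th$ in its Taylor series about the real point with parameter $\operatorname{Re}u$. The displacement $-i(\im u)\omega$ lies in the polydisc of radius $\sigma_\infty$. By \eqref{sharp}, the holomorphic functions of $u$ that define $\mathcal N$ are therefore bounded by $C\ep$ on each bounded part of the strip, for $t$ large. Vitali's theorem completes the proof.
\end{proof}

\section{Multilinear estimates}\label{Multi}

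By \eqref{commuted}, we have $\go^{\lambda\kappa}\partial_\lambda\partial_\kappa v_I=f_I$, where
\begin{equation}\label{fI}
  f_I=-\Box h^0_I-h^{\lambda\kappa}\partial_\lambda\partial_\kappa h_I^0
  -\sum_{\substack{J\sqcup K=I\\J\ne\emptyset}}h_J^{\lambda\kappa}\partial_\lambda\partial_\kappa h_K
  +\sum_{J\sqcup K=I}Q(\partial h_J,\partial h_K)+G_I .
\end{equation}
With all sums taken over $|I|\le12$, set
\[
  H=\sum\tau^{|I|}|\partial\wt v_I|_2,\quad\bar H=\sum\tau^{|I|}|\pb\wt v_I|_2,\quad
  V=\sum\tau^{|I|}|\wt v_I|_2,\quad Y=\sum\tau^{|I|}|\wt v_I^{\ell\ell}|_2 .
\]
Thus $E\sim\int wH^2\,dx$.

\begin{lemma}\label{SourceLemma}
Let $R=s^{-3+2\delta}\jq^{-1/2}+s^{-3}\vartheta$. For $|I|\le12$,
\[
  \tau^{|I|}|\wt f_I|_2\lesssim\frac{\ep_1}s\Bigl(H+\frac V\jq\Bigr)+\ep_1s^{-1+\delta}\jq^{-1/2}\Bigl(\bar H+\frac Y\jq\Bigr)+\ep R .
\]
\end{lemma}

\begin{proof}
By \eqref{mass} and \eqref{weak}, the first two terms of \eqref{fI} contribute $O(\ep R)$. In each remaining product, at most one word has length greater than $6$.

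\emph{Quasilinear terms with $1\le|J|\le6$.} Write $h_K=v_K+h_K^0$. The part containing $h_K^0$ is $O(\ep R)$. By \eqref{null2} and \eqref{calc4}, the other part is bounded by
\[
  \bigl(\jq^{-1}|\wt h_J^{\ell\ell}|_1+s^{-1}|\wt h_J|_1\bigr)|\partial v|_{2,|K|+1}\lesssim\ep_1s^{-1}|\partial v|_{2,|K|+1},
\]
where we used \eqref{hll} and \eqref{weak}. Since $|K|+1\le|I|$, we have $\tau^{|I|}|\partial v|_{2,|K|+1}\le H$.

\emph{Quasilinear terms with $|J|\ge7$.} Here $|K|\le5$. Write
\[
  h_J\partial^2h_K=v_J\partial^2h_K+h_J^0\partial^2v_K+h_J^0\partial^2h_K^0 .
\]
After multiplication by $\tau^{|I|}$, the last two terms are $O(\ep s^{-1}H+\ep R)$. By \eqref{null2}, \eqref{calc4} and \eqref{weak}, the first term is bounded by
\[
  |\wt v_J^{\ell\ell}|_2|\partial^2\wt h_K|_1+|\wt v_J|_2|\pb\partial\wt h_K|_1
  \lesssim\ep_1s^{-1+\delta}\jq^{-3/2}|\wt v_J^{\ell\ell}|_2+\ep_1s^{-1}\jq^{-1}|\wt v_J|_2 .
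\]

\emph{Quadratic semilinear terms.} The bound \eqref{null4} is symmetric, so we may assume $|J|\le6$. The term is then bounded by
\[
  \bigl(|\Pi\partial_t\wt h_J|_1+|\pb\wt h_J|_1\bigr)|\partial\wt h_K|_2+|\partial\wt h_J|_1|\pb\wt h_K|_2 .
\]
The contribution of $h_K^0$ is $O(|\partial\wt h_J|_1\,\ep s^{-2})=O(\ep R)$. For the contribution of $v_K$, write $\tau^{|I|}=\tau^{|J|}\tau^{|K|}$ and use \eqref{sharp}, \eqref{good} and \eqref{weak}. This gives $\ep_1s^{-1}H+\ep_1s^{-1+\delta}\jq^{-1/2}\bar H$.

\emph{Cubic terms.} In \eqref{cubic}, measure a factor with the longest word $J$ in $|\cdot|_2$, and all other factors in $|\cdot|_1$. By \eqref{weak} the result is at most a constant times
\[
  \ep_1^2s^{-2+2\delta}\bigl(|\partial\wt h_J|_2+\jq^{-1}|\wt h_J|_2\bigr).
\]
Splitting $h_J=v_J+h_J^0$ once more gives the required bound.
\end{proof}

\begin{proposition}\label{SourceProp}
We have
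\[
  \sum_{|I|\le12}\tau^{2|I|}\int w|\wt f_I|_2|\partial\wt v_I|_2\,dx
  \lesssim\frac{\ep_1E}{1+t}+\ep_1\int w'\bar H^2\,dx+\frac{E+\ep^2}{(1+t)^{6/5}} .
\]
\end{proposition}

\begin{proof}
Multiply the bound of Lemma \ref{SourceLemma} by $wH$ and integrate. Lemma \ref{Hardy} with $(\theta,c_+,c_-)=(0,2\gamma,1)$ and \eqref{calc1} give $\int w\jq^{-2}V^2\,dx\lesssim E$. This handles the terms containing $H$ and $V$. Since $w\lesssim\jq^{1+\delta}w'$,
\[
  s^{-1+\delta}\jq^{-1/2}w\bar HH\lesssim w'\bar H^2+s^{-2+3\delta}wH^2 .
\]
Next,
\[
  s^{-1+\delta}\jq^{-3/2}wYH\lesssim s^{-1}wH^2+s^{-1+2\delta}\jq^{-3}wY^2 .
\]
For the last term we use Lemma \ref{Hardy} with $(\theta,c_+,c_-)=(1-2\delta,\delta,2)$. For this choice, $\jq^{-3}w\lesssim\jq^{-1}\varpi$, and $s^{-\theta}\jq\varpi\lesssim w'$ because $3\delta\le2\gamma$. Together with \eqref{drll}, this yields
\[
  \int s^{-1+2\delta}\jq^{-3}wY^2\,dx\lesssim\int w'\bigl(\bar H^2+\ep^2s^{-4}\vartheta^2\bigr)dx
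  \lesssim\int w'\bar H^2\,dx+\frac{\ep^2}{(1+t)^2}.
\]
Finally, $w^{1/2}R\lesssim s^{-3+2\delta+\gamma}$ and $2\delta+\gamma\le3/10$. Hence $\|w^{1/2}R\|_{L^2}\lesssim(1+t)^{-6/5}$, and we conclude using $\ep E^{1/2}\le\ep^2+E$.
\end{proof}

\section{Approximate conservation of the analytic energy}\label{Approx}

Let $u$ be a Cartesian component of some $v_I$, $|I|\le12$, and let $f=\go^{\lambda\kappa}\partial_\lambda\partial_\kappa u$. Let $h'$ be the sequence $\wt h$ with its entry at $\alpha=0$ replaced by zero. Then
\begin{equation}\label{ualpha}
  \go^{\lambda\kappa}\partial_\lambda\partial_\kappa u_\alpha=f_\alpha-\mathcal C_\alpha,\qquad
  \mathcal C=h'^{\lambda\kappa}*\partial_\lambda\partial_\kappa\wt u .
\end{equation}
The commutator $\mathcal C$ loses one derivative. We measure this loss by
\[
  D=|\Lambda^{1/2}\partial\wt u|_2,\qquad\bar D=|\Lambda^{1/2}\pb\wt u|_2 .
\]
The key estimate is the following, in which $a$ and $b$ are the integrable weights from \eqref{drho}.

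\begin{lemma}\label{CommLemma}
At every point with $r>0$,
\[
  \sum_{|\alpha|\le n}\sigma^{2|\alpha|}|\mathcal C_\alpha||\partial u_\alpha|
  \lesssim\ep_1\bigl(aD^2+b\bar D^2\bigr)+|\wt f|_2|\partial\wt u|_2 .
\]
\end{lemma}

\begin{proof}
For a sequence $B$, define
\[
  \dual B^2=\sum_{|\alpha|\le n-1}\frac{\sigma^{2|\alpha|}}{1+|\alpha|}|B_\alpha|^2 .
\]
The weight $(1+|\alpha|)^{-1}$ is decreasing, so $\dual{A*B}\le|A|_1\dual B$. If $A_0=0$, then only indices $\beta\neq0$ occur in $A*B$, and for these $|\alpha|\ge1+|\alpha-\beta|$. By the inequalities of Cauchy--Schwarz and Young,
\begin{equation}\label{pair}
  \sum_{|\alpha|\le n}\sigma^{2|\alpha|}|(A*B)_\alpha||\partial u_\alpha|\le|A|_1\dual B\,D\qquad\text{if }A_0=0.
\end{equation}
Since $(\partial_ju)_\alpha=(\alpha_j+1)u_{\alpha+e_j}$, we also have
\begin{equation}\label{shift}
  \dual{\partial\partial_j\wt u}\le\sigma^{-1}D,\qquad\dual{\pb\partial_j\wt u}\le\sigma^{-1}\bar D .
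\end{equation}
Observe that no index of length greater than $n$ occurs here.

Apply \eqref{null3} to each term of $\mathcal C_\alpha$. To treat $\Box u$, solve the equation for $\partial_t^2u$. This gives
\[
  \Box u=\varphi(h)f+\varphi^{j\lambda}(h)\partial_j\partial_\lambda u,
\]
where $\varphi=-1/\go^{00}$, and the $\varphi^{j\lambda}$ are analytic and vanish at $h=0$. We estimate the term containing $f$ by \eqref{Young}, and all other terms by \eqref{pair} and \eqref{shift}. The sum in the lemma is then bounded by a constant times
\[
  \sigma^{-1}\bigl(|h'^{\ell\ell}|_1+|h'|_1|\wt h|_1\bigr)D^2+\sigma^{-1}|h'|_1D\bar D+|h'|_1|\wt f|_2|\partial\wt u|_2 .
\]
Because $h'_0=0$, the factors $\sigma^{-1}$ are cancelled by \eqref{calc1}. Indeed, by \eqref{weak} and \eqref{good},
\begin{align*}
  \sigma^{-1}|h'|_1&\lesssim|\nabla\wt h|_1\lesssim\ep_1s^{-1+\delta}\jq^{-1/2},\\
  \sigma^{-1}|h'^{\ell\ell}|_1&\lesssim|(\nabla\wt h)^{\ell\ell}|_1\lesssim\ep_1s^{-3/2+\delta}.
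\end{align*}
Hence the coefficient of $D^2$ is $O(\ep_1s^{-3/2+\delta}+\ep_1^2s^{-2+2\delta})=O(\ep_1a)$. For the mixed term, \eqref{bfacts} gives
\[
  s^{-1+\delta}\jq^{-1/2}D\bar D\le b\bar D^2+s^{-2+2\delta}\jq^{-1}b^{-1}D^2\lesssim b\bar D^2+s^{-2+4\delta}D^2,
\]
and $s^{-2+4\delta}\le a$.
\end{proof}

For a real function $\phi$, define the energy current
\[
  \mathcal J^\lambda[\phi]=-\go^{\lambda\kappa}\partial_\kappa\phi\,\partial_t\phi+\tfrac12\delta^\lambda_0\,\go^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .
\]
Using $\dv h=0$ and $\partial_\lambda=\pb_\lambda-\ell_\lambda\partial_t$, we compute
\begin{align}
  \partial_\lambda\mathcal J^\lambda&=-(\go^{\lambda\kappa}\partial_\lambda\partial_\kappa\phi)\,\partial_t\phi+\tfrac12\partial_th^{\lambda\kappa}\partial_\lambda\phi\,\partial_\kappa\phi,\label{divJ}\\
  \mathcal J^0&=\tfrac12\bigl(-\go^{00}(\partial_t\phi)^2+\go^{ij}\partial_i\phi\,\partial_j\phi\bigr)\sim|\partial\phi|^2,\label{J0}\\
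  -\ell_\lambda\mathcal J^\lambda&=\tfrac12\go^{ij}\pb_i\phi\,\pb_j\phi-\tfrac12h^{\ell\ell}(\partial_t\phi)^2\ge\tfrac14|\pb\phi|^2-|h^{\ell\ell}||\partial\phi|^2 .\label{flux}
\end{align}
Set
\[
  \mathcal E[u]=\sum_{|\alpha|\le n}\int w\,\sigma^{2|\alpha|}\mathcal J^0[u_\alpha]\,dx .
\]

\begin{proposition}\label{EnergyProp}
If $\eta=C_1\ep_1\le1$ and $C_1$ is sufficiently large, depending only on $\gamma$, then
\[
  \frac d{dt}\mathcal E[u]+\frac18\int w'|\pb\wt u|_2^2\,dx
  \le\frac{C\ep_1}{1+t}\mathcal E[u]+C\int w|\wt f|_2|\partial\wt u|_2\,dx .
\]
\end{proposition}

\begin{proof}
Let $W=w\sigma^{2|\alpha|}$ and $\mathcal J=\mathcal J[u_\alpha]$. By \eqref{radius} and \eqref{drho},
\[
  -\mathcal J^\lambda\partial_\lambda W=\sigma^{2|\alpha|}\Bigl[\bigl(w'+2\eta|\alpha|bw\bigr)(-\ell_\lambda\mathcal J^\lambda)+2\eta|\alpha|w\Bigl(a+\frac b{1+t}\Bigr)\mathcal J^0\Bigr].
\]
Integrate $\partial_\lambda(W\mathcal J^\lambda)$ over $\R^3$ and sum over $\alpha$. Using \eqref{ualpha} and \eqref{divJ}--\eqref{flux}, we obtain, for an absolute constant $c>0$,
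\begin{multline}\label{identity}
  \frac d{dt}\mathcal E[u]+\frac14\int w'|\pb\wt u|_2^2\,dx
  +c\eta\int w\Bigl[\Bigl(a+\frac b{1+t}\Bigr)D^2+b\bar D^2\Bigr]dx\\
  \le\int\bigl(T_1+T_2+T_3+T_4\bigr)\,dx,
\end{multline}
where
\begin{align*}
  T_1&=w'|h^{\ell\ell}||\partial\wt u|_2^2,&
  T_3&=w\sum_\alpha\sigma^{2|\alpha|}|\partial_th^{\lambda\kappa}\partial_\lambda u_\alpha\partial_\kappa u_\alpha|,\\
  T_2&=2\eta wb|h^{\ell\ell}|D^2,&
  T_4&=w\sum_\alpha\sigma^{2|\alpha|}\bigl(|f_\alpha|+|\mathcal C_\alpha|\bigr)|\partial u_\alpha| .
\end{align*}

By \eqref{hll} and $w'\lesssim w/\jq$, we have $T_1\lesssim\ep_1s^{-1}w|\partial\wt u|_2^2$. By \eqref{hll} and \eqref{bfacts},
\[
  b|h^{\ell\ell}|\lesssim\ep_1\Bigl(\frac b{1+t}+s^{-3/2+\delta}\log(2+t)\Bigr)\lesssim\ep_1\Bigl(\frac b{1+t}+a\Bigr).
\]
So for small $\ep_1$, the term $T_2$ is absorbed by half of the last integral on the left of \eqref{identity}. This is where the logarithm in $q_*$ is needed.

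By \eqref{null1}, \eqref{good} and \eqref{weak},
\begin{align*}
  T_3&\lesssim\ep_1w\bigl(s^{-3/2+\delta}|\partial\wt u|_2^2+s^{-1+\delta}\jq^{-1/2}|\pb\wt u|_2|\partial\wt u|_2\bigr)\\
  &\lesssim\ep_1w'|\pb\wt u|_2^2+\ep_1s^{-1}w|\partial\wt u|_2^2,
\end{align*}
and the first term is absorbed on the left. Finally, Lemma \ref{CommLemma} gives
\[
  T_4\le C\ep_1w\bigl(aD^2+b\bar D^2\bigr)+Cw|\wt f|_2|\partial\wt u|_2 .
\]
The first term is absorbed by the remaining half of the last integral on the left of \eqref{identity}, provided $C_1\ge2C/c$.
\end{proof}

\subsection{Proof of Theorem \ref{Apriori}}
The bounds \eqref{weak} were proved in Proposition \ref{WeakProp}. Fix $C_1$ as in Proposition \ref{EnergyProp}. Let $\mathcal E$ be the sum of $\tau^{2|I|}\mathcal E[u]$ over $|I|\le12$ and over the components $u$ of $v_I$. Then $\mathcal E\sim E$ by \eqref{J0}. Since $\tau$ is decreasing, Propositions \ref{EnergyProp} and \ref{SourceProp} give, for some $c>0$,
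\[
  \mathcal E'+c\int w'\bar H^2\,dx\le\frac{C\ep_1}{1+t}\mathcal E+C\ep_1\int w'\bar H^2\,dx+C\frac{\mathcal E+\ep^2}{(1+t)^{6/5}} .
\]
For small $\ep_1$ the flux on the right is absorbed. Gronwall's inequality and \eqref{E0} then yield
\[
  E(t)\le C_2\ep^2(1+t)^{C_2\ep_1},
\]
where $C_2\ge1$ depends only on $\gamma$. Choose $C_0\ge2\sqrt{C_2}$. Then choose $\ep_0$ so small that $C_2\ep_1\le\delta$, $C_1\ep_1\le1$, and the earlier smallness conditions on $\ep_1=C_0\ep$ hold. It follows that $E(t)\le\frac14\ep_1^2(1+t)^\delta$ on $[0,T]$, as required. \qed

\end{document}
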